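\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Et}{\mathrm{Et}}
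\newcommand{\fib}{\mathrm{fib}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{Formally \'etale $\E_n$-algebras and chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map of $\E_\infty$-rings has an $\E_n$-cotangent complex for every
$1\leq n\leq\infty$. Assuming that the one for $n=\infty$ vanishes, we determine, over
any $p$-local base, all possible values of the first $n$ at which vanishing occurs.
Over a $\KU$-local base it is at most $4$. At finite height $h\geq 2$ it is at most
$h+3$ or infinite, and both happen. We also show that an $\E_n$-algebra with vanishing
cotangent complex is uniquely $\E_\infty$. It follows that $\E_4$-maps out of formally
\'etale algebras over a $\KU$-local base are uniquely $\E_\infty$. The input at height
one is that the $p$-adic $K$-theory cochains of $S^3$, although not formal, are a
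square-zero extension of themselves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two standard ways to say that a map $B\to C$ of $\E_\infty$-rings is
formally \'etale. One can ask for the cotangent complex $L_{C/B}$ to vanish, which is
the meaning we give to the term, or for $C\to\mathrm{THH}(C/B)$ to be an equivalence.
The second condition implies the first \cite[Lemma 9.4.4]{Rognes}, and rationally they
agree. Over $\F_p$ they do not: Mandell observed that cochains on Eilenberg--Mac Lane
spaces give counterexamples \cite[Example 3.5]{MM}.

The discrepancy is a matter of formality of spheres. The $n$-fold loops on a space of
maps $C\to D$ are the lifts to the cochain algebra $C^*(S^n;D)$, whereas the cotangent
complex controls lifts to the trivial square-zero extension $D\oplus\Sigma^{-n}D$.
Heuts and Land \cite{HL} prove that these two algebras agree as $\E_n$-algebras, and
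that they differ as $\E_{n+1}$-algebras unless $D$ is rational. Away from
characteristic zero there is thus no evident reason for the vanishing of $L_{C/B}$ to
restrict the higher homotopy groups of mapping spaces at all.

In this paper we determine what restrictions remain. Define the \emph{level} of a
formally \'etale map $B\to C$ to be the least $1\leq n\leq\infty$ for which the
$\E_n$-cotangent complex of $C$ over $B$ vanishes. The level is at most $n$ precisely
if all spaces of $B$-algebra maps out of $C$ are $(n-2)$-truncated. Level $1$ means
that $C$ is an idempotent $B$-algebra, and level at most $2$ is the condition on
$\mathrm{THH}$ above.

\begin{introthm}\label{thm:A}
Every formally \'etale map $B\to C$ of $\KU$-local $\E_\infty$-rings has level at most
$4$. Equivalently, the map $S^3\otimes_B C\to C$ is an equivalence.
\end{introthm}

No finiteness or connectivity hypothesis is needed. The number $4$ is optimal, and one
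might expect a similar bound at every finite chromatic height. This turns out to be
false, although a bound does hold for all levels which are finite. To state the result,
define the \emph{height} of a nonzero $p$-local $\E_\infty$-ring $A$ as the supremum of
those $0\leq i\leq\infty$ with $K(i)\otimes A\neq0$. Here $K(\infty)=\F_p$ is
included, so that $\F_p$ and $\Z_{(p)}$ have infinite height.

\begin{introthm}\label{thm:B}
Let $A$ be a nonzero $p$-local $\E_\infty$-ring of height $h$. The set of levels of
formally \'etale maps between $\E_\infty$-$A$-algebras is
\begin{enumerate}
\item $\{1,2\}$ if $h=0$,
\item $\{1,2,3,4\}$ if $h=1$,
\item $\{1,2,\dots,h+3\}\cup\{\infty\}$ if $2\leq h<\infty$, and
\item $\{1,2,3,\dots\}\cup\{\infty\}$ if $h=\infty$.
\end{enumerate}
A formally \'etale map $B\to C$ for which $C$ is a compact $\E_\infty$-$B$-algebra has
finite level, hence level at most $h+3$.
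\end{introthm}

The level measures how much of the commutativity of $C$ is automatic.

\begin{introthm}\label{thm:C}
Let $B$ be an $\E_\infty$-ring and $1\leq n<\infty$. An $\E_n$-$B$-algebra $C$ with
vanishing $\E_n$-cotangent complex admits an essentially unique refinement to an
$\E_\infty$-$B$-algebra. For every $\E_\infty$-$B$-algebra $D$, the map
\[
\Map_{\Alg_{\E_\infty}(B)}(C,D)\lto\Map_{\Alg_{\E_n}(B)}(C,D)
\]
is an equivalence.
\end{introthm}

Consequently, the formally \'etale $\E_n$-algebras form an increasing chain of full
subcategories of the formally \'etale $\E_\infty$-algebras. Over a base of height
$1\leq h<\infty$ this chain becomes constant exactly at $n=h+3$, and it is exhaustive
only for $h=1$. In Corollary~\ref{cor:KU} we use this to characterize $\KU$-local
rings by the property that $\E_4$-maps out of formally \'etale algebras are uniquely
$\E_\infty$.

Let us indicate why height one is special. Write $\KU_p$ for $p$-complete $K$-theory.
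By \cite{HL}, the algebra $C^*(S^3;\KU_p)$ is not trivial, even as an $\E_4$-algebra.
We show in Proposition~\ref{prop:sequence} that the degree $p$ map of $S^3$
nevertheless exhibits it as an $\E_\infty$ square-zero extension of itself. Together
with $p$-completeness, this is an adequate substitute for triviality. It applies to
algebras over any operad.

\begin{introthm}\label{thm:D}
Let $\C$ be the $\infty$-category of $K(1)$-local modules over an $\E_\infty$-ring, and
let $\cO$ be an operad in spectra with $\cO(0)=0$ and $\cO(1)=\bS$. If an
$\cO$-algebra $Y$ in $\C$ has vanishing Andr\'e--Quillen homology, then its threefold
suspension in $\Alg_\cO(\C)$ is zero. A map of $\cO$-algebras which is an equivalence
on Andr\'e--Quillen homology becomes an equivalence after four suspensions.
\end{introthm}

We now comment on earlier work. The description of level at most $2$ by discreteness
of mapping spaces is used by Mathew \cite{Mathew}. Theorem~\ref{thm:C} is due to Lurie
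for idempotent algebras and for algebras which are \'etale on homotopy groups
\cite[\S\S 4.8.2, 7.5]{HA}, and Ramzi \cite{Ramzi} proves rigidity results of this kind
for homotopy commutative separable and ind-separable algebras. The presentation of
$C^*(S^3;\KU_p)$ that we use is a case of work of van Nigtevecht \cite{vN} at odd
primes, which builds on ideas of Bousfield; see also Behrens--Rezk \cite{BR}. For
group rings of infinite loop spaces, the contrast between height one and higher heights
is visible in the results of Bousfield, Hopkins--Ravenel--Wilson, and Kuhn presented in
\cite[\S 2]{Kuhn}, and our examples come from there. The bound $h+3$ rests on the
acyclicity of Eilenberg--Mac Lane spaces, in the same spirit as the truncatedness of
torsion units in \cite[\S 6]{BCSY}.

The scope of the paper is limited in two ways. We determine which levels occur, but do
not classify the algebras of a given level. Our coefficients are always $\E_\infty$, so
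we prove nothing new about the Triviality Conjecture of \cite{HL}.

The paper is organized as follows. Section~\ref{sec:etale} introduces the level and
proves Theorem~\ref{thm:C}. Section~\ref{sec:sphere} studies the cochains of $S^3$ and
proves Theorems~\ref{thm:D} and~\ref{thm:A}. Section~\ref{sec:heights} treats general
heights and proves Theorem~\ref{thm:B}.

\section{Formally \'etale $\E_n$-algebras}\label{sec:etale}

\subsection{Preliminaries}
Let $B$ be an $\E_\infty$-ring. We write $\Alg_{\E_n}(B)$ for
$\Alg_{\E_n}(\Mod_B)$ and $\Map_B$ for mapping spaces of $\E_\infty$-$B$-algebras. For
a space $X$, the colimit of the constant $X$-indexed diagram on $C$ in
$\Alg_{\E_\infty}(B)$ is denoted $X\otimes_BC$, and the limit is denoted $C^*(X;C)$.

We identify augmented algebras with their augmentation ideals. The functors $\Sigma$
and $\Omega$ on algebras are always formed in the pointed $\infty$-category of
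augmented, or non-unital, algebras. Its stabilization is the underlying category of
modules \cite[Theorem 7.3.4.13]{HA}. Under this identification $\Sigma^\infty$ is
Andr\'e--Quillen homology, and its right adjoint is the trivial algebra functor $\tr$.
If $C$ is an $\E_\infty$-$B$-algebra, then $C\otimes_BC$ is an augmented $C$-algebra,
and
\begin{equation}\label{eq:suspension}
\Sigma^m(C\otimes_BC)\simeq S^m\otimes_BC,\qquad
\Sigma^\infty(C\otimes_BC)\simeq L_{C/B}.
\end{equation}
Both objects are built from $C$ by tensor products, colimits and shifts. Hence their
formation preserves $E$-equivalences for every spectrum $E$.

Now let $n$ be finite and let $C$ be an $\E_n$-$B$-algebra. Its cotangent complex is an
object of the $\infty$-category $\Mod^{\E_n}_C$ of operadic modules. Write $U(C)$ for
the free operadic module on one generator. There is a cofiber sequence
\begin{equation}\label{eq:francis}
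U(C)\lto C\lto\Sigma^nL^{\E_n}_{C/B},
\end{equation}
and $U(C)$ is the factorization homology $\int_{S^{n-1}}C$; see \cite{Francis} and
\cite[Theorem 7.3.5.1]{HA}. The functor $U$ is symmetric monoidal. If $C$ is
$\E_\infty$, the first map in \eqref{eq:francis} is the fold map
$S^{n-1}\otimes_BC\to C$ \cite[\S 5.5.3]{HA}.

\begin{definition}
For $1\leq n\leq\infty$, an $\E_n$-$B$-algebra is \emph{formally \'etale} if its
$\E_n$-cotangent complex vanishes. The \emph{level} of a formally \'etale
$\E_\infty$-$B$-algebra is the least $1\leq n\leq\infty$ such that its underlying
$\E_n$-$B$-algebra is formally \'etale.
\end{definition}

\begin{lemma}\label{lem:truncated}
Let $C$ be an $\E_\infty$-$B$-algebra, $E$ a spectrum, and $1\leq n<\infty$. Then
$S^{n-1}\otimes_BC\to C$ is an $E$-equivalence if and only if $\Map_B(C,D)$ is
$(n-2)$-truncated for every $E$-local $\E_\infty$-$B$-algebra $D$.

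For $E=\bS$ these conditions say that $C$ is formally \'etale as an $\E_n$-algebra. They
imply that $C$ is formally \'etale as an $\E_m$-algebra for all $n\leq m\leq\infty$.
\end{lemma}
\begin{proof}
Put $X=\Map_B(C,D)$. The fold map induces the inclusion of constant maps
$X\to\Map(S^{n-1},X)$, which is an equivalence precisely if $X$ is $(n-2)$-truncated.
The first claim now follows from the Yoneda lemma for $E$-local algebras. The others
follow from \eqref{eq:francis} and \eqref{eq:suspension}.
\end{proof}

We will repeatedly use that for a map $f\colon C\to D$ of $\E_\infty$-$B$-algebras, the
space $\Omega^m(\Map_B(C,D),f)$ is the space of lifts of $f$ along $C^*(S^m;D)\to D$.
The same holds for $\E_n$-maps.

\begin{lemma}\label{lem:rational}
If $B\to C$ is formally \'etale, then $S^m\otimes_BC\to C$ is a rational equivalence for
all $m\geq1$.
\end{lemma}
\begin{proof}
The algebra $C^*(S^1;\Q)$ is trivial, since both it and $\tr(\Sigma^{-1}\Q)$ are free on
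a class of degree $-1$. For rational $D$, every loop space of $\Map_B(C,D)$ is therefore
a space of $C$-module maps $L_{C/B}\to\Sigma^{-1}D$, and so is contractible. Now apply
Lemma~\ref{lem:truncated}.
\end{proof}

\begin{lemma}\label{lem:compact}
A compact formally \'etale $\E_\infty$-$B$-algebra $C$ has finite level.
\end{lemma}
\begin{proof}
The augmented $C$-algebra $Y=C\otimes_BC$ is compact. Filtered colimits of augmented
algebras commute with finite limits, so
$\varinjlim_m\Omega^m\Sigma^mY\simeq\tr(\Sigma^\infty Y)$
\cite[Example 6.1.1.28]{HA}. This is zero by \eqref{eq:suspension}. By compactness the
unit $Y\to\Omega^m\Sigma^mY$ is null for some $m$. Its adjoint is the identity of
$\Sigma^mY$, so $\Sigma^mY$ is zero and the level is at most $m+1$.
\end{proof}

\subsection{Automatic commutativity}
Fix $1\leq n<\infty$. The tensor product of $\E_n$-algebras is usually far from their
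coproduct. Theorem~\ref{thm:C} is a consequence of the following exception.

\begin{proposition}\label{prop:coproduct}
Let $C$ be a formally \'etale $\E_n$-$B$-algebra and $D$ any $\E_n$-$B$-algebra. The maps
$C\to C\otimes_BD\leftarrow D$ exhibit $C\otimes_BD$ as a coproduct in $\Alg_{\E_n}(B)$.
\end{proposition}
\begin{proof}
The $\infty$-category $\Mod_C^{\E_n}$ is presentably $\E_n$-monoidal with unit $C$
\cite[Theorem 3.4.4.2]{HA}. The forgetful functor $G\colon\Mod_C^{\E_n}\to\Mod_B$ is lax
$\E_n$-monoidal and creates colimits. On $\E_n$-algebras it induces the forgetful functor
$\Alg_{\E_n}(B)_{C/}\to\Alg_{\E_n}(B)$ \cite[Corollary 3.4.1.7]{HA}.

The endofunctor $C\otimes_B-$ of $\Mod_B$ is lax $\E_n$-monoidal and sends the algebra
$B$ to $C$. It therefore lifts to a lax $\E_n$-monoidal functor
\[
F\colon\Mod_B\simeq\Mod_B^{\E_n}\lto\Mod_C^{\E_n},
\]
and the unit of $C$ gives a monoidal transformation $\eta\colon\mathrm{id}\to GF$. The
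functor $F$ preserves colimits and the monoidal unit. Its structure map
$F(M)\otimes F(N)\to F(M\otimes_BN)$ is thus an equivalence for $M=N=B$, and hence for all
$M$ and $N$. So $F$ is $\E_n$-monoidal.

The free operadic module on $M$ is $U(C)\otimes_BM$, and the map adjoint to $\eta_M$ is
the evident map $U(C)\otimes_BM\to C\otimes_BM$. It is an equivalence by
\eqref{eq:francis}. Thus $\eta$ exhibits $F$ as an $\E_n$-monoidal left adjoint of $G$,
and the adjunction passes to $\E_n$-algebras \cite[\S 7.3.2]{HA}. We conclude that
$D\mapsto C\otimes_BD$ is left adjoint to $\Alg_{\E_n}(B)_{C/}\to\Alg_{\E_n}(B)$, as
claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Et_n\subseteq\Alg_{\E_n}(B)$ be the full subcategory of formally \'etale algebras.
It contains $B$ and is closed under tensor products, because $U$ is symmetric monoidal.
Its unit is initial, so by Proposition~\ref{prop:coproduct} its symmetric monoidal
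structure is cocartesian. The forgetful functor $\CAlg(\Et_n)\to\Et_n$ is therefore an
equivalence \cite[Corollary 2.4.3.10]{HA}. Since
$\CAlg(\Alg_{\E_n}(B))\simeq\Alg_{\E_\infty}(B)$, this proves the first claim.

For the second, regard $D$ as a commutative algebra in $\Alg_{\E_n}(B)$. The slice
$\Alg_{\E_n}(B)_{/D}$ then has a symmetric monoidal structure whose commutative algebras
are the $\E_\infty$-$B$-algebras over $D$ \cite[\S 2.2.2]{HA}. The projection to
$\Alg_{\E_n}(B)$ is symmetric monoidal and creates coproducts. Hence the full subcategory
$(\Et_n)_{/D}$ on maps with formally \'etale source is again cocartesian, and
$\CAlg((\Et_n)_{/D})\to(\Et_n)_{/D}$ is an equivalence. It lies over the equivalence
$\CAlg(\Et_n)\to\Et_n$. The induced map on fibers over $C$ is the map in the theorem.
\end{proof}

The formality theorem of Heuts and Land gives a converse, up to a shift by one.

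\begin{proposition}\label{prop:converse}
Let $C$ be a formally \'etale $\E_\infty$-$B$-algebra. If
$\Map_B(C,D)\to\Map_{\Alg_{\E_n}(B)}(C,D)$ is an equivalence for all
$\E_\infty$-$B$-algebras $D$, then $C$ has level at most $n+1$.
\end{proposition}
\begin{proof}
Let $f\colon C\to D$ be an $\E_\infty$-map. By hypothesis, its spaces of $\E_\infty$-lifts
and of $\E_n$-lifts along any $\E_\infty$-map $D'\to D$ agree. By \cite[Theorem A]{HL},
the algebras $C^*(S^n;D)$ and $D\oplus\Sigma^{-n}D$ are equivalent as augmented
$\E_n$-$D$-algebras. So $\Omega^n(\Map_B(C,D),f)$ is the space of $\E_\infty$-lifts of $f$
to $D\oplus\Sigma^{-n}D$, which is contractible as $L_{C/B}=0$. Now apply
Lemma~\ref{lem:truncated}.
\end{proof}

\section{Cochains on spheres at height one}\label{sec:sphere}

\subsection{Preliminaries}
Fix a prime $p$ and write $K=\KU_p$. Until Section~\ref{subsec:whitehead} we work with
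augmented $\E_\infty$-algebras in $p$-complete, or equivalently $K(1)$-local, $K$-modules.
Let $K\{y\}$ be the free algebra on a class of degree $1$. We need the following facts,
which go back to McClure \cite[Chapter IX]{BMMS}; see also \cite[\S 6]{BF} and
\cite[\S 4.3]{HL}.
\begin{enumerate}
\item There is a natural additive operation $\theta$ on $\pi_1$. It is given by a class in
the $p$-th extended power, and so vanishes on trivial algebras.
\item The ring $\pi_*K\{y\}$ is the $p$-completed exterior algebra over $\pi_*K$ on
$y,\theta y,\theta^2y,\dots$.
\item On $\pi_1C^*(S^{2r-1};K)\cong\Z_p$, the operation $\theta$ is multiplication by
$p^{r-1}$.
\end{enumerate}

\begin{lemma}\label{lem:presentation}
There is a cofiber sequence of augmented algebras
\[
K\{w\}\xrightarrow{\;w\mapsto\theta y-py\;}K\{y\}\lto C^*(S^3;K)
\]
in which $y$ maps to a generator of $\pi_1$.
\end{lemma}
\begin{proof}
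The composite is null by (3). A nullhomotopy gives a map
$K\{y\}\otimes_{K\{w\}}K\to C^*(S^3;K)$. By (1), the class $\theta^iw$ maps to
$\theta^{i+1}y-p\theta^iy$. It follows from (2) that $K\{y\}$ is a free $K\{w\}$-module on
$1$ and $y$. The relative tensor product is then a free $K$-module on $1$ and $y$, so the
map is an equivalence.
\end{proof}

\subsection{The degree $p$ map}
Let $I$ be the augmentation ideal of $C^*(S^3;K)$. As a non-unital algebra it is
$\Omega^3K$. The degree $p$ map of $S^3$ induces an algebra endomorphism $[p]$ of any
threefold loop object, whose underlying map of modules is multiplication by $p$.

\begin{proposition}\label{prop:sequence}
There is a fiber sequence of non-unital $\E_\infty$-$K$-algebras
\[
I\xrightarrow{\;[p]\;}I\xrightarrow{\;d\;}\tr(I/p).
\]
\end{proposition}
\begin{proof}
Put $M=I/p$. Its homotopy groups are $\Z/p$ in odd degrees and zero in even degrees.
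Lemma~\ref{lem:presentation} gives a fiber sequence of spaces
\[
\Map(I,\tr(M))\lto\Omega^{\infty+1}M\lto\Omega^{\infty+1}M.
\]
On components, the second map sends $m$ to $\theta m-pm$, which is zero by (1). The
fundamental group of the base is $\pi_2M=0$. Hence evaluation at $y$ is a bijection
\[
\pi_0\Map(I,\tr(M))\cong\pi_1M=\Z/p.
\]
Let $d$ correspond to the reduction of $y$. Then $d\circ[p]$ sends $y$ to zero, so it is
null as a map of algebras. A nullhomotopy lifts $[p]$ to a map $I\to\fib(d)$. As $d$ is
surjective on homotopy groups, $\pi_*\fib(d)$ is the subgroup $p\cdot\pi_*I$ of $\pi_*I$.
Since $\pi_*I$ is torsion-free, the lift is an equivalence.
\end{proof}

\begin{corollary}
The algebra $C^*(S^4;K)$ is the limit of a tower of $\E_\infty$ square-zero extensions
starting at $K$.
\end{corollary}
\begin{proof}
Let $F_r$ be the fiber of $[p]^r\colon I\to I$, so $F_0=0$. The map $F_{r+1}\to F_r$ is a
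base change of $[p]$, and hence is the fiber of a map $F_r\to\tr(I/p)$. The limit of $I$
along $[p]$ is zero by $p$-completeness. Thus $\varprojlim_rF_r\simeq\Omega I$, which is
the augmentation ideal of $C^*(S^4;K)$.
\end{proof}

\subsection{A Whitehead theorem}\label{subsec:whitehead}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Completed extension of scalars along $\bS\to K$ is conservative on $K(1)$-local modules.
It is a symmetric monoidal left adjoint, so it commutes with suspensions of algebras and
with Andr\'e--Quillen homology. We may therefore assume that $\C$ is $K$-linear.

The tensor product of an $\cO$-algebra $D$ with a non-unital $\E_\infty$-$K$-algebra is
naturally an $\cO$-algebra; see \cite[\S 2]{ABH}. The resulting functor $D\otimes_K-$
preserves finite limits. It thus sends $I=\Omega^3K$ to $\Omega^3D$, compatibly with $[p]$,
and it preserves infinite loop objects, that is, trivial algebras.
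Proposition~\ref{prop:sequence} gives a fiber sequence of $\cO$-algebras
\[
\Omega^3D\xrightarrow{\;[p]\;}\Omega^3D\lto\tr(\Sigma^{-3}D/p).
\]
Suppose $\Sigma^\infty Y=0$. Then the space of maps from $Y$ to the third term is
contractible, so $[p]$ acts invertibly on $\Map(Y,\Omega^3D)$. It follows that
\[
\Map(\Sigma^3Y,D)\simeq\varprojlim_{[p]}\Map(Y,\Omega^3D)
\simeq\Map\bigl(Y,\varprojlim_{[p]}\Omega^3D\bigr).
\]
The last limit is zero because $D$ is $p$-complete. As $D$ was arbitrary, $\Sigma^3Y=0$.

Now let $f\colon Y\to Y'$ be an equivalence on Andr\'e--Quillen homology, with cofiber $Z$.
Then $\Sigma^\infty Z=0$, so $\Sigma^3Z=0$. The cofiber sequence
$\Sigma^3Z\to\Sigma^4Y\to\Sigma^4Y'$ shows that $\Sigma^4f$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Localization at $\KU$ is smashing, so all $B$-modules are $\KU$-local. It thus suffices to
show that $S^3\otimes_BC\to C$ is a rational equivalence and a $K(1)$-equivalence at each
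prime. The first statement is Lemma~\ref{lem:rational}. For the second, apply
Theorem~\ref{thm:D} to the non-unital commutative operad and the augmented
$L_{K(1)}C$-algebra $L_{K(1)}(C\otimes_BC)$, and use \eqref{eq:suspension}.
\end{proof}

\section{Levels at arbitrary height}\label{sec:heights}

\subsection{Preliminaries}
In this section all rings are $p$-local. We write $T(i)$ for the telescope of a $v_i$-self
map of a finite spectrum of type $i$, with $T(0)=\Q$, and $L_h^f$ for localization at
$T(0)\oplus\dots\oplus T(h)$.

Suppose that $A$ has finite height $h$, and let $V$ be a finite spectrum of type $h+1$. The
ring spectrum $A\otimes\mathrm{End}(V)$ is $K(i)$-acyclic for all $0\leq i\leq\infty$, so it
is zero by the nilpotence theorem \cite{HS}. All $A$-modules are therefore $L_h^f$-local. In
particular, a map of $A$-modules is an equivalence as soon as it is a $T(i)$-equivalence for
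$0\leq i\leq h$. Since $L_1^f=L_1$, the rings of height at most one are exactly the
$\KU$-local ones.

\begin{lemma}\label{lem:acyclic}
Let $1\leq h<\infty$ and $m\geq0$.
\begin{enumerate}
\item If $m\geq h+2$, then $K(\pi,m)$ is $T(h)$-acyclic for every abelian group $\pi$.
\item If $m\leq h+1$, then $K(\Z,m)$ is not $K(h)$-acyclic.
\item The space $\Omega^\infty\Sigma^m\ku$ is not $K(h)$-acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem E]{CSY}, every $h$-connected $\pi$-finite space is $T(h)$-acyclic. Passing
to filtered colimits, so is $K(\Q/\Z,m-1)$ for $m\geq h+2$. This space has the same mod $p$
homology as $K(\Z,m)$ via the Bockstein map. Products and filtered colimits now give (1).
Part (2) follows from the calculation of Ravenel--Wilson \cite{RW}; for $p=2$ see the
appendix of \cite{JW}.

For (3), recall that $L_{K(1)}Z$ is a retract of $L_{K(1)}\Sigma^\infty\Omega^\infty Z$ for
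every spectrum $Z$, by the splitting of Bousfield and Kuhn; see \cite[\S 2]{Kuhn}. So the
space in question is not $K(1)$-acyclic. By a theorem of Bousfield \cite{Bousfield99}, every
$K(h)$-acyclic space is $K(1)$-acyclic.
\end{proof}

\subsection{The gap}

\begin{proposition}\label{prop:gap}
Let $A$ have height $1\leq h<\infty$. A formally \'etale map $B\to C$ of
$\E_\infty$-$A$-algebras of finite level has level at most $h+3$.
\end{proposition}
\begin{proof}
Let $1\leq i\leq h$ and let $D$ be a $T(i)$-local $\E_\infty$-$B$-algebra. The space
$X=\Map_B(C,D)$ is truncated by Lemma~\ref{lem:truncated}. Suppose that it is not
$(i+1)$-truncated. Choose $x\in X$ and a maximal $m\geq i+2$ such that $\pi=\pi_m(X,x)$ is
nonzero. The $(m-1)$-connected cover at $x$ is a map $K(\pi,m)\to X$ which is an isomorphism
on $\pi_m$.

On the other hand, $D\to C^*(K(\pi,m);D)$ is an equivalence by Lemma~\ref{lem:acyclic}(1).
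Hence so is $X\to\Map(K(\pi,m),X)$, and every map $K(\pi,m)\to X$ is homotopic to a constant
one. This is a contradiction.

By Lemma~\ref{lem:truncated}, the map $S^{h+2}\otimes_BC\to C$ is therefore a
$T(i)$-equivalence for $1\leq i\leq h$. It is a rational equivalence by
Lemma~\ref{lem:rational}, and so it is an equivalence.
\end{proof}

\subsection{Examples}
Let $A$ have height $1\leq h<\infty$. For a connective spectrum $Z$, write
$A[Z]=A\otimes\Sigma^\infty_+\Omega^\infty Z$. This defines a colimit preserving functor to
$\E_\infty$-$A$-algebras, and
\begin{equation}\label{eq:group}
S^m\otimes_AA[Z]\simeq A[Z]\otimes\Sigma^\infty_+\Omega^\infty\Sigma^mZ,\qquad
L_{A[Z]/A}\simeq A[Z]\otimes Z.
\end{equation}
The first formula follows from $S^m_+\otimes Z\simeq Z\oplus\Sigma^mZ$, and the second from
the first by stabilizing. We remove the contributions of heights below $h$ by forming the
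pullback of $\E_\infty$-$A$-algebras
\[
C_Z=A[Z]\times_{L^f_{h-1}A[Z]}L^f_{h-1}A.
\]

\begin{lemma}\label{lem:examples}
Suppose that $T(h)\otimes Z=0$. Then $A\to C_Z$ is formally \'etale. Its level is at most $n$
if $\Omega^\infty\Sigma^{n-1}Z$ is $T(h)$-acyclic, and is greater than $n$ if this space is
not $K(h)$-acyclic.
\end{lemma}
\begin{proof}
By construction, $A\to C_Z$ is a $T(i)$-equivalence for $i<h$, and $C_Z\to A[Z]$ is a
$T(h)$-equivalence. So $L_{C_Z/A}$ is $T(i)$-acyclic for $i<h$, and by \eqref{eq:group} also
for $i=h$. Hence it vanishes. In the same way, $S^{n-1}\otimes_AC_Z\to C_Z$ is an equivalence
if and only if
\[
T(h)\otimes A[Z]\otimes\Sigma^\infty\Omega^\infty\Sigma^{n-1}Z=0.
\]
This certainly holds if $\Omega^\infty\Sigma^{n-1}Z$ is $T(h)$-acyclic. If it holds, then it
also holds with $K(h)$ in place of $T(h)$. Since $A$ is a retract of $A[Z]$ and
$K(h)\otimes A\neq0$, the K\"unneth formula then shows that the space is $K(h)$-acyclic.
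\end{proof}

\begin{proposition}\label{prop:examples}
Let $A$ have height $1\leq h<\infty$. For $0\leq j\leq h+2$, the map $A\to C_{\Sigma^j\Z}$ is
formally \'etale of level $h+3-j$. If $h\geq2$, then $A\to C_{\ku}$ is formally \'etale of
infinite level.
\end{proposition}
\begin{proof}
Bounded above spectra are $T(h)$-acyclic. This applies to $\Sigma^j\Z$ and to the cofiber of
$\ku\to\KU$. Moreover, $T(h)\otimes\KU=0$ for $h\geq2$, so in that case $T(h)\otimes\ku=0$.
Now combine Lemmas~\ref{lem:examples} and~\ref{lem:acyclic}.
\end{proof}

\begin{remark}
The last example is periodic. Consider the cofiber sequence
$\Sigma^{h+2}\Z\to\Sigma^{h+5}\ku\to\Sigma^{h+3}\ku$. Since $K(\Z,h+2)$ is $T(h)$-acyclic, the
augmented $T(h)$-local algebra $H=L_{T(h)}A[\Sigma^{h+3}\ku]$ satisfies $\Sigma^2H\simeq H$. It
is nonzero, and for $h\geq2$ its $T(h)$-local Andr\'e--Quillen homology vanishes. So
Theorem~\ref{thm:D} fails at these heights for any number of suspensions. At height one, the
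algebra $L_{K(1)}A[\Z]$ shows that two suspensions do not suffice in its first statement.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $h=0$, all levels are at most $2$ by Lemma~\ref{lem:rational}. The maps $A\to A$ and
$A\to A\times A$ have levels $1$ and $2$. The case $h=1$ follows from Theorem~\ref{thm:A} and
Proposition~\ref{prop:examples}. The case $2\leq h<\infty$ follows from
Propositions~\ref{prop:gap} and~\ref{prop:examples}.

Let $h=\infty$. Suppose first that $K(i)\otimes A\neq0$ for infinitely many finite $i$. For
each of them, $L_{K(i)}A$ is an $A$-algebra of height $i$, so every level occurs by the
previous case.

Otherwise $\F_p\otimes A\neq0$. Base change along $\F_p\to\F_p\otimes A$ is conservative and so
preserves levels. We may thus assume that $A=\F_p$, and use Mandell's examples
$C_m=C^*(K(\Z/p,m);\F_p)$ for $m\geq0$. These are Hopf algebras, so the augmented
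$C_m$-algebra $C_m\otimes_{\F_p}C_m$ is the base change of the augmented $\F_p$-algebra $C_m$.
The Eilenberg--Moore theorem gives $\Sigma C_m\simeq C_{m-1}$ for $m\geq1$, and
$\Sigma C_0\simeq\F_p$. By \eqref{eq:suspension}, the algebra $C_m$ is formally \'etale of
level $m+2$. The tensor product of all the $C_m$ is formally \'etale and has each of them as a
retract, so its level is infinite. The identity has level $1$.

The final statement follows from Lemma~\ref{lem:compact}.
\end{proof}

\begin{corollary}\label{cor:KU}
For a nonzero $p$-local $\E_\infty$-ring $A$ the following are equivalent.
\begin{enumerate}
\item The ring $A$ is $\KU$-local.
\item For every formally \'etale map $B\to C$ of $\E_\infty$-$A$-algebras and every
$\E_\infty$-$B$-algebra $D$, the map $\Map_B(C,D)\to\Map_{\Alg_{\E_4}(B)}(C,D)$ is an
equivalence.
\item Statement (2) holds with $4$ replaced by some finite $n$, which may depend on $B\to C$.
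\item Every formally \'etale map of $\E_\infty$-$A$-algebras has finite level.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorems~\ref{thm:A} and~\ref{thm:C} show that (1) implies (2), and clearly (2) implies (3).
Proposition~\ref{prop:converse} shows that (3) implies (4). By Theorem~\ref{thm:B}, (4) forces
the height of $A$ to be at most one, which gives (1).
\end{proof}

\begin{remark}
Bousfield's theory of unstable periodicity explains what is left of Theorem~\ref{thm:A} at
higher heights. Let $B\to C$ be formally \'etale, let $D$ be a $T(h)$-local $B$-algebra with
$h\geq1$, and let $X$ be a pointed component of $\Map_B(C,D)$. Let $V$ be an $h$-connected
finite $p$-torsion suspension of type $h$. We claim that $\Map_*(V,X)$ is contractible.

For large $k$ the space $\Sigma^kV$ has a $v_h$-self map. The augmented algebra
$C^*(\Sigma^kV;D)$ is then equivalent to an iterated loop object of itself, so it is trivial,
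and $\Map_*(\Sigma^kV,X)$ is contractible. If $d\geq h+1$ is the lowest degree in which $V$ has
reduced homology, then $\Map_*(K(\Z/p,d),X)$ is contractible too, as in the proof of
Proposition~\ref{prop:gap}. By \cite[\S 9]{Bousfield94}, the spaces $V$ and
$\Sigma^kV\vee K(\Z/p,d)$ have the same nullity class, which proves the claim.

Thus $X$ has no $v_h$-periodic homotopy, but the argument says nothing about $v_i$-periodic
homotopy for $0<i<h$. At height one there is no such $i$, and taking $V$ to be a Moore space
gives a second route to Theorem~\ref{thm:A}.
\end{remark}

\end{document}
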